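\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bf Off-Shell Superfields and Maximal Dynamical\\[2mm]
Supersymmetry for Non-Relativistic\\[2mm]
Chern-Simons-Matter Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We formulate non-relativistic Chern-Simons-Matter theories in a superspace on which the whole super-Schr\"odinger algebra with six supercharges acts off shell, for any compact gauge group and matter representation. Together with a flavor supergroup, this realizes all 14 supercharges of the non-relativistic ABJM theory off shell, where the earlier superfield formulation realized two. Among classical theories with equal masses and quartic interactions, we prove that our action covers every theory with a dynamical supercharge, and that an interacting theory has at most four dynamical supercharges. The bound is attained, and we determine all theories that attain it. They correspond to the Hermitian symmetric spaces and to two families of Lie superalgebras.
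\end{abstract}

\section{Introduction}
Non-relativistic holography \cite{Son,BM} calls for Schr\"odinger invariant gauge theories with explicit actions, preferably with a large amount of supersymmetry. One would like to know which such theories exist, and to write them so that their symmetries are visible.

Chern-Simons-Matter theories in $(1+2)$ dimensions \cite{JP} are a main source of examples. Non-relativistic limits have produced a model with 6 supercharges \cite{LLM}, its non-Abelian version \cite{DTT}, a model with 8 supercharges \cite{NRSY}, and a limit of the ABJM theory \cite{ABJM} with 14 supercharges \cite{NSY,LLL}.\footnote{We always count real supercharges.} In each case just two of the known supercharges are dynamical, meaning that they square to the Hamiltonian. The others are kinematical or conformal.

The work closest to ours is that of Nakayama \cite{Nakayama}, who wrote the models of \cite{LLM,NSY} in a superspace for the two dynamical supercharges. That formulation does not display the Galilean boosts or the other supercharges. Its matter superfields also obey a constraint containing a time derivative, so that the component action is recovered only after choosing a solution of a differential equation.

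A larger Galilean superspace arises by null reduction from four dimensions. It has been used for the Wess-Zumino model \cite{ABNP} and for Galilean electrodynamics \cite{BCP}; see \cite{KKTS,LS} for recent null reductions of supersymmetric gauge theories. The gauge theories obtained in this way have an extra scalar and a kinetic term of Maxwell or Yang-Mills type. They do not include the Chern-Simons models.

In this paper we couple matter to a shorter gauge multiplet in that superspace, and obtain three results.
\begin{enumerate}
\item For any compact gauge group and any matter representation, there is a superfield action on which the Schr\"odinger algebra and the kinematical, dynamical and conformal supercharges all act off shell. Every auxiliary field is eliminated algebraically.
\item With $k$ bosonic and $l$ fermionic matter superfields in the same representation, the action has $6+2kl$ off-shell supercharges. The non-relativistic ABJM theory is a case with $k=l=2$.
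\item Among theories with equal masses and quartic interactions, every theory with a dynamical supercharge is of this form. An interacting one has two or four dynamical supercharges, and we list those with four.
\end{enumerate}
As far as we know, four dynamical supercharges have not been exhibited before in an interacting theory of this class. The simplest example turns out to be the model of \cite{NRSY}, which has 12 supercharges and not only the 8 found there. All our results concern the classical theory.

We borrow several ideas. The four-dimensional view of the non-relativistic Chern-Simons system appears in \cite{DHP}. The use of a Lagrangian superfield whose integral does not depend on the odd coordinates follows \cite{GGKS}. Supersymmetry enhancement through a quadratic identity for the gauge generators is familiar from the relativistic theories of Gaiotto and Witten \cite{GW}.

Section 2 constructs the superfield action, and section 3 applies it to the ABJM theory. Section 4 classifies the theories with dynamical supersymmetry. Section 5 discusses what remains open.

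\section{Superfield Formulation}
Let $G$ be a compact connected group with Hermitian generators $T_m$. Let $\kappa(Y,Y')=\kappa_{mn}Y^mY'^n$ be a non-degenerate invariant metric of any signature, with inverse $\kappa^{mn}$. We write $D_\mu=\partial_\mu-iA_\mu$, $[D_\mu,D_\nu]=-iF_{\mu\nu}$, $B=F_{12}$, $D_\pm=D_1\pm iD_2$ and $z=x^1+ix^2$. Conjugation reverses the order of factors, $|Y|^2$ means $Y^\dagger Y$, and $\simeq$ is equality up to a total spacetime derivative. The particle mass is set to one.

\subsection{Superspace and its symmetry}
We use coordinates $(t,x^i,\theta^\alpha,\bar\theta^\alpha)$, where $\alpha=1$ is the kinematical direction and $\alpha=2$ the dynamical one. With $M$ the mass operator, define
\begin{equation}
d_\alpha=\frac{\partial}{\partial\theta^\alpha}-\frac12\bar\theta^\beta\pi_{\alpha\beta}\ ,\quad
\bar d_\beta=-\frac{\partial}{\partial\bar\theta^\beta}+\frac12\theta^\alpha\pi_{\alpha\beta}\ ,\quad
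\pi=\begin{pmatrix}M&-i\partial_-\\-i\partial_+&2i\partial_t\end{pmatrix}.
\end{equation}
Then $\{d_\alpha,\bar d_\beta\}=\pi_{\alpha\beta}$ and $\{d_\alpha,d_\beta\}=0$. Moreover $(d_\alpha Y)^\dagger=\pm\bar d_\alpha Y^\dagger$, with the upper sign for bosonic $Y$.

If we write $M=i\partial_u$, these are the spinor derivatives of four-dimensional $\mathcal N=1$ superspace in light-cone coordinates. The real vector fields that preserve the span of the $d_\alpha$ form the superconformal algebra $su(2,2|1)$ \cite{BK}. Those that also commute with $\partial_u$ form the super-Schr\"odinger algebra $\mathfrak s$ \cite{SY,BCP}. It consists of the Schr\"odinger algebra, an R-charge and six supercharges. At $\theta=0$ the supercharges act as
\begin{equation}
\delta\theta^1=\epsilon^1-z\zeta\ ,\qquad \delta\theta^2=\epsilon^2+t\zeta\ ,
\end{equation}
where $\epsilon^1,\epsilon^2,\zeta$ are the kinematical, dynamical and conformal parameters.

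\subsection{Gauge multiplet}
Take a connection on superspace that is independent of $u$ and has no component along $u$. We require its curvature to vanish on any two of the directions $d_\alpha,\bar d_\beta$:
\begin{equation}
\{\nabla_\alpha,\nabla_\beta\}=\{\bn_\alpha,\bn_\beta\}=0\ ,\quad
\{\nabla_\alpha,\bn_\beta\}=\Pi_{\alpha\beta}\ ,\quad
\Pi=\begin{pmatrix}M&-iD_-\\-iD_+&2iD_t\end{pmatrix}.
\label{con}
\end{equation}
These conditions refer only to $\partial_u$ and to the spans of $d_\alpha$ and $\bar d_\alpha$, so $\mathfrak s$ preserves them. The difference from \cite{BCP} is that $\Pi_{11}$ contains no field.

The Jacobi identity makes $[\nabla_\alpha,\Pi_{\beta\gamma}]$ antisymmetric in $\alpha,\beta$. Because $\Pi_{11}$ is central, this commutator vanishes for $\gamma=1$. Thus there is a single fermionic field strength $W$, with $\bar W=W^\dagger$:
\begin{equation}
[\nabla_\alpha,\Pi_{\beta\gamma}]=\epsilon_{\alpha\beta}\delta_{\gamma2}\bar W\ ,\qquad
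[\bn_\alpha,\Pi_{\gamma\beta}]=\epsilon_{\alpha\beta}\delta_{\gamma2}W\ ,\qquad \epsilon_{12}=1\ .
\label{b1}
\end{equation}
In particular $W=[\bn_1,\Pi_{22}]=-[\bn_2,\Pi_{21}]$. Using $\bn_\alpha^2=0$ and $[\nabla_\alpha,\Pi_{21}]=0$, we obtain
\begin{equation}
\bn_\alpha W=0\ ,\quad \nabla_\alpha W=[\Pi_{21},\Pi_{\alpha2}]\ ,\qquad
\nabla_\alpha\bar W=0\ ,\quad \bn_\alpha\bar W=[\Pi_{12},\Pi_{2\alpha}]\ .
\label{b2}
\end{equation}
Explicitly, $\nabla_1W=2B$ and $\nabla_2W=2iF_{t+}$. The only components are therefore $A_\mu$ and $\lambda=W|$, where the vertical bar sets $\theta=\bar\theta=0$.

We must check that \eqref{con} imposes no equation on these components. To do so, read \eqref{b1} and \eqref{b2} as the definition of odd derivations acting on arbitrary fields $A_\mu,\lambda$. Then
\begin{align}
\{\nabla_\alpha,\bn_\beta\}\Pi_{21}&=-\delta_{\beta2}[\Pi_{21},\Pi_{\alpha2}]\ ,\nonumber\\
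\{\nabla_\alpha,\bn_\beta\}\Pi_{22}&=\delta_{\beta1}[\Pi_{21},\Pi_{\alpha2}]+\delta_{\alpha1}[\Pi_{12},\Pi_{2\beta}]\ ,\nonumber\\
\{\nabla_\alpha,\bn_\beta\}\lambda&=-\delta_{\beta2}[\lambda,\Pi_{\alpha2}]+\delta_{\alpha2}\delta_{\beta1}[\Pi_{21},\lambda]\ .
\end{align}
For all four values of $(\alpha,\beta)$, each right-hand side is $[\Pi_{\alpha\beta},\,\cdot\,]$ applied to the field on the left. Also, $\nabla_\alpha\nabla_\beta\lambda=\epsilon_{\alpha\beta}[\Pi_{21},\bar\lambda]$ is antisymmetric, and $\nabla_\alpha\nabla_\beta$ annihilates $A_\mu$ and $\bar\lambda$. Conjugation gives the remaining cases. The algebra closes off shell.

For the action we take
\begin{equation}
S_{\rm CS}=\int dt\,d^2x\,\mathcal L\ ,\qquad \mathcal L=L_{\rm CS}(A)-\frac14\kappa(W,\bar W)\ ,
\label{scs}
\end{equation}
where $A_\mu$ is the full superfield connection, $\epsilon^{t12}=1$, and
\begin{equation}
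L_{\rm CS}=\frac12\epsilon^{\mu\nu\rho}\kappa\Big(A_\mu,\partial_\nu A_\rho-\frac i3[A_\nu,A_\rho]\Big)\ .
\end{equation}
A general variation of the connection gives
\begin{equation}
\delta L_{\rm CS}\simeq\kappa(\delta A_t,B)+\frac i2\kappa(\delta A_-,F_{t+})-\frac i2\kappa(\delta A_+,F_{t-})\ .
\end{equation}
Up to a gauge transformation, \eqref{b1} says that $d_1A_t=\bar W/2$ and $d_2A_-=\bar W$, and that the other $d_\alpha A_\mu$ vanish. Hence
\begin{align}
d_1\mathcal L&\simeq\frac12\kappa(\bar W,B)-\frac14\kappa(2B,\bar W)=0\ ,\nonumber\\
d_2\mathcal L&\simeq\frac i2\kappa(\bar W,F_{t+})-\frac14\kappa(2iF_{t+},\bar W)=0\ .
\end{align}
With the conjugate equations, this shows that \eqref{scs} does not depend on $\theta,\bar\theta$. It is therefore invariant under the kinematical and dynamical supersymmetries.

Now evaluate \eqref{scs} at $\theta=0$. There a bosonic transformation in $\mathfrak s$ acts as a diffeomorphism, which preserves $\int L_{\rm CS}$. It multiplies $d_\alpha$ by a matrix $\Lambda$ and sends $\pi$ to $\Lambda\pi\Lambda^\dagger$. Since $\pi_{11}$ is fixed, $d_1$ changes only by a phase. The contraction of the curvature with $d_1$ is $\frac12\bar\lambda\,dt$, so $\bar\lambda\,dt$ transforms as a one-form up to a phase. A Schr\"odinger transformation rescales the spatial area element and $dt$ by the same factor. Thus $\kappa(\lambda,\bar\lambda)\,dt\,d^2x$ is invariant. Finally, the conformal supercharges are commutators of the special conformal generator with the dynamical ones. So $S_{\rm CS}$ is invariant under all of $\mathfrak s$.

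\subsection{Matter multiplet}
Let $V$ be any finite-dimensional $\mathbb Z_2$-graded unitary representation of $G$, and let $s=\pm1$ on its bosonic and fermionic parts. The matter is a $V$-valued superfield with
\begin{equation}
M\Phi=\Phi\ ,\qquad \bn_\alpha\Phi=0\ .
\end{equation}
Its components are $\phi=\Phi|$, $\omega_\alpha=\nabla_\alpha\Phi|$ and $f=\nabla_1\nabla_2\Phi|$. From \eqref{con} and \eqref{b1},
\begin{gather}
\nabla_\alpha\phi=\omega_\alpha\ ,\qquad\nabla_\alpha\omega_\beta=\epsilon_{\alpha\beta}f\ ,\qquad\nabla_\alpha f=0\ ,\nonumber\\
\bn_\beta\phi=0\ ,\qquad\bn_\beta\omega_\alpha=\Pi_{\alpha\beta}\phi\ ,\qquad
\bn_\beta f=\Pi_{1\beta}\omega_2-\Pi_{2\beta}\omega_1-\delta_{\beta2}\bar\lambda\phi\ .
\label{mt}
\end{gather}

These rules also close on arbitrary component fields. The relation $\{\nabla_\alpha,\nabla_\beta\}=0$ is evident. Put $Y_{\alpha\beta}=\{\nabla_\alpha,\bn_\beta\}-\Pi_{\alpha\beta}$. Then $Y_{\alpha\beta}\phi=0$, and $[\nabla_\gamma,Y_{\alpha\beta}]$ is antisymmetric in $\gamma,\alpha$. It follows that $Y_{\alpha\beta}\omega_\gamma$ is antisymmetric in $\gamma,\alpha$. It vanishes, because $Y_{1\beta}\omega_2=0$ is the last rule in \eqref{mt}. Since $Y_{\alpha\beta}$ commutes with $\nabla_\alpha$ (no sum) and $f=\nabla_1\omega_2=-\nabla_2\omega_1$, we also get $Y_{\alpha\beta}f=0$. Lastly, $\{\bn_\alpha,\bn_\beta\}$ annihilates $\phi$ and commutes with $\nabla_\gamma$ by \eqref{b1}, so it annihilates every component.

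Our action is
\begin{equation}
S=S_{\rm CS}+\frac12\int dt\,d^2x\,d^4\theta\ \Phi^\dagger\Phi\ ,\qquad
\int d^4\theta\,(\cdots)=\bar d_2\bar d_1d_1d_2(\cdots)\big|\ .
\label{action}
\end{equation}
In four dimensions, if $\Phi$ is a covariantly chiral superfield of dimension one in any gauge background, then $\Phi^\dagger\Phi$ changes by a total superspace derivative under $su(2,2|1)$ \cite{BK}. Here neither $\Phi^\dagger\Phi$ nor the vector fields in $\mathfrak s$ depend on $u$, so the same holds without the $u$ integral. We conclude that \eqref{action} is invariant under $\mathfrak s$ off shell.

\subsection{Equivalence to the component theories}
The Leibniz rule gives, for either statistics of $\Phi$,
\begin{equation}
\int d^4\theta\,\Phi^\dagger\Phi=\bn_2\bn_1(\phi^\dagger f)
=f^\dagger f-\omega_1^\dagger\bn_2f+\omega_2^\dagger\bn_1f+\phi^\dagger\bn_2\bn_1f\ .
\end{equation}
Define $\psi=\omega_1$ and $\chi=\bn_1f=\omega_2+iD_+\psi$. Then $\bn_2\chi=(2iD_t+D_+D_-)\phi+\lambda\psi$. After integrating by parts, the Lagrangian of \eqref{action} becomes
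\begin{align}
L={}&L_{\rm CS}+i\phi^\dagger D_t\phi+i\psi^\dagger D_t\psi-\frac12|D_-\phi|^2-\frac12|D_+\psi|^2\nonumber\\
&+\frac12|f|^2+\frac12|\chi|^2-\frac14\kappa_{mn}\lambda^m\bar\lambda^n+\frac12\big(\lambda^mj_m+j_m^\dagger\bar\lambda^m\big)\ ,
\end{align}
where $j_m=\phi^\dagger sT_m\psi$. The auxiliary equations are $f=\chi=0$ and $\bar\lambda^m=2\kappa^{mn}j_n$. They leave
\begin{equation}
L=L_{\rm CS}+i\phi^\dagger D_t\phi+i\psi^\dagger D_t\psi-\frac12|D_-\phi|^2-\frac12|D_+\psi|^2+\kappa^{mn}j_m^\dagger j_n\ .
\label{comp}
\end{equation}
For $G=U(1)$ and $V=\C^{1|0}$, this is the model of \cite{LLM} in the form given in section 2.4 of \cite{Nakayama}. For $G=U(N)$ with bosonic fundamentals, it is the model of \cite{DTT}.

\section{Non-relativistic ABJM theory}
The action \eqref{action} can have more supercharges than those in $\mathfrak s$. If $V=R\otimes\C^{k|l}$ for a representation $R$, then $\Phi^\dagger\Phi$ and the chirality condition are invariant under constant rotations in the supergroup $U(k|l)$. These act linearly and leave the gauge multiplet alone, so they also close off shell. There are $2kl$ odd generators. The off-shell symmetry is thus $\mathfrak s\oplus u(k|l)$, with the overall phase identified with $M$, and it has $6+2kl$ supercharges.

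Now take $G=U(N)\times U(N)$ with metric $\kappa_0(\Tr-\widehat{\Tr})$, let $R$ be the bifundamental, and set $k=l=2$. Write
\begin{equation}
\phi=(c_a\,|\,\xi_{a'})\ ,\qquad\psi=(\psi_a\,|\,\phi_{a'})\ ,\qquad a=1,2\ ,\quad a'=1',2'\ ,
\end{equation}
where $c_a,\phi_{a'}$ are bosons and $\psi_a,\xi_{a'}$ are fermions. The last term of \eqref{comp} is
\begin{equation}
\frac1{\kappa_0}\Tr\big(J^\dagger J-\hat J^\dagger\hat J\big)\ ,\qquad
J=\psi_ac_a^\dagger-\phi_{a'}\xi_{a'}^\dagger\ ,\qquad
\hat J=c_a^\dagger\psi_a-\xi_{a'}^\dagger\phi_{a'}\ .
\end{equation}
Up to the sign convention for $A_\mu$, \eqref{comp} is then the Lagrangian reached in section 4.1 of \cite{Nakayama} after eliminating the auxiliary fields. It is shown there to be the non-relativistic ABJM theory of \cite{NSY}.

We can also match the supercharges. Under $\delta\Phi_{a'}=\epsilon\Phi_a$ we have $\delta\xi_{a'}=\epsilon c_a$ and $\delta\phi_{a'}=-\epsilon\psi_a$. The odd generators of $u(2|2)$ therefore have the charge densities
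\begin{equation}
y_{a'a}=\Tr\big(\xi_{a'}^\dagger c_a+\phi_{a'}^\dagger\psi_a\big)
\end{equation}
and their conjugates. Pass to the variables of \cite{NSY} by $c_a\to\phi^a$, $\phi_{a'}\to\phi^{a'}$, $\psi_a\to i\epsilon_{ab}\psi_b$ and $\xi_{a'}\to\epsilon_{a'b'}\psi_{b'}$. The five complex kinematical densities in eq.~(3.37) of that paper are then
\begin{equation}
\Tr\hat J\ ,\quad -i(y_{1'1}+y_{2'2})\ ,\quad y_{1'1}-y_{2'2}\ ,\quad y_{1'2}+y_{2'1}\ ,\quad i(y_{1'2}-y_{2'1})\ .
\end{equation}
The first belongs to $\mathfrak s$, along with its dynamical and conformal partners. The other four belong to $u(2|2)$. Hence all $6+8=14$ supercharges are realized off shell in \eqref{action}.

This argument used no special property of the ABJM gauge group. Any $G$ and $R$ give 14 supercharges when $k=l=2$, and larger $k,l$ give interacting theories with arbitrarily many. The quantity that interactions do bound is the number of dynamical supercharges.

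\section{Extended dynamical supersymmetry}
We now start from the general theory with equal masses and quartic interactions,
\begin{equation}
L=L_{\rm CS}+iX^\dagger D_tX-\frac12|D_iX|^2-U(X^\dagger,X)\ .
\label{gen}
\end{equation}
Here $X$ takes values in a finite-dimensional graded unitary representation $E$. The potential $U$ is any real, even, gauge invariant polynomial of degree two in $X$ and two in $X^\dagger$. For a matrix $O$ commuting with $G$, put $\rho_m(O)=X^\dagger T_mOX$. The Gauss law and the Hamiltonian are
\begin{equation}
B^m=-\kappa^{mn}\rho_n(1)\ ,\qquad H=\int d^2x\,\Big(\frac12|D_iX|^2+U\Big)\ .
\end{equation}
Pauli terms are included in \eqref{gen}, since a shift of $A_t$ by a matter bilinear trades them for quartic terms according to the Gauss law.

We write graded commutators for $i$ times the Poisson brackets:
\begin{equation}
[X(x),X^\dagger(y)\}=\delta^2(x-y)\ ,\qquad[A_1^m(x),A_2^n(y)]=i\kappa^{mn}\delta^2(x-y)\ .
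\label{pb}
\end{equation}
A \emph{dynamical supercharge} $\cQ$ is the integral of a real, odd, gauge invariant polynomial in the fields and their derivatives. It must have scaling dimension one, commute with $M$, and satisfy $\cQ^2\equiv\frac12\{\cQ,\cQ\}=2H$ when the Gauss law holds. We denote by $\mathcal N_d$ the largest number of these with $\{\cQ_I,\cQ_J\}=4\delta_{IJ}H$.

\subsection{Theories with a dynamical supercharge}
Since $X$ and $p_i=-iD_i$ have dimension one, the only candidates are
\begin{equation}
\cQ=\int d^2x\,X^\dagger(\Gamma p_1+\Gamma'p_2)X\ ,
\end{equation}
with $\Gamma,\Gamma'$ odd Hermitian matrices commuting with $G$. The two brackets in \eqref{pb} give the two terms in
\begin{equation}
\cQ^2=\int d^2x\,\Big(X^\dagger(\Gamma p_1+\Gamma'p_2)^2X+i\kappa^{mn}\rho_m(\Gamma)\rho_n(\Gamma')\Big)\ .
\end{equation}
For any compactly supported $X$, the Gauss law has a solution with $A_1=0$ and $A_2$ quadratic in the matter fields. Comparing the quadratic terms of $\cQ^2$ and $2H$ therefore gives
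\begin{equation}
\Gamma^2=\Gamma'^2=1\ ,\qquad\{\Gamma,\Gamma'\}=0\ .
\label{cl}
\end{equation}
Then $(\Gamma p_1+\Gamma'p_2)^2=p_ip_i+i\Gamma\Gamma'B$, and the remaining condition is
\begin{equation}
U=\frac i2\kappa^{mn}\big(\rho_m(\Gamma)\rho_n(\Gamma')-\rho_m(1)\rho_n(\Gamma\Gamma')\big)\ .
\label{U1}
\end{equation}
Equations \eqref{cl} and \eqref{U1} are necessary and sufficient for $\cQ^2=2H$.

Set $\eta=(\Gamma-i\Gamma')/2$, so that $\eta^2=0$, $\{\eta,\eta^\dagger\}=1$ and $[\eta,\eta^\dagger]=i\Gamma\Gamma'$. Then \eqref{U1} reads
\begin{equation}
U=-\kappa^{mn}\Big(\frac12\rho_m(1)\rho_n([\eta,\eta^\dagger])+\rho_m(\eta^\dagger)\rho_n(\eta)\Big)\ .
\label{U2}
\end{equation}
We have $E=V\oplus\eta^\dagger V$ with $V=\ker\eta$. Define $\phi=\eta\eta^\dagger X$ and $\psi=s\eta X$, so that $\rho_m(\eta)=j_m$. The identities
\begin{equation}
|D_-\phi|^2\simeq|D_i\phi|^2+\phi^\dagger B\phi\ ,\qquad|D_+\psi|^2\simeq|D_i\psi|^2-\psi^\dagger B\psi
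\end{equation}
and a shift of $A_t$ turn \eqref{comp} into \eqref{gen} with precisely the potential \eqref{U2}. Thus \emph{every theory \eqref{gen} with a dynamical supercharge is given by the superfield action \eqref{action}.} In particular $\mathcal N_d\neq1$, since $\eta\to i\eta$ gives a second supercharge.

To compare potentials it helps to turn them into matrices. Treat $X,X^\dagger$ as a finite set of oscillators, normal order $U$, and restrict it to two-particle states. This gives an operator $\hat U$ on the graded symmetric square $S^2E$, and $\hat U$ determines $U$. Let $O^{(1)}$ and $O^{(2)}$ denote the action of $O$ on the two factors of the graded tensor product $E\otimes E$. The polynomial $(X^\dagger OX)(X^\dagger O'X)$ then corresponds to $O^{(1)}O'^{(2)}+O^{(2)}O'^{(1)}$. Define
\begin{equation}
\Omega=\kappa^{mn}T_m^{(1)}T_n^{(2)}\ ,\qquad
O^{\rm cm}=\frac{O^{(1)}+O^{(2)}}{\sqrt2}\ ,\qquad
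O^{\rm rel}=\frac{O^{(1)}-O^{(2)}}{\sqrt2}\ .
\end{equation}
With $\gamma=\Gamma^{\rm rel}$, $\gamma'=\Gamma'^{\,\rm rel}$ and $e=\eta^{\rm rel}$, equation \eqref{U1} becomes
\begin{equation}
\hat U=-i\,\Omega\,\gamma\gamma'=-\Omega\,[e,e^\dagger]\qquad\text{on }S^2E\ .
\label{hatU}
\end{equation}
The Hermitian operator $\Omega$ commutes with the graded exchange $P$ of the two factors. It also commutes with $O^{(1)}$ and $O^{(2)}$ whenever $O$ commutes with $G$. The exchange $P$ commutes with $O^{\rm cm}$ and anticommutes with $O^{\rm rel}$.

\subsection{Theories with four dynamical supercharges}
Suppose that $E$ carries two odd oscillators $\eta_a$ that commute with $G$, with $\{\eta_a,\eta_b^\dagger\}=\delta_{ab}$ and $\{\eta_a,\eta_b\}=0$. Let $R$ be their common kernel. Then $X=(\phi,\psi_a,\tilde\phi)$ consists of four copies of $R$, in which $\psi_a$ has statistics opposite to $\phi$ and $\tilde\phi$, and
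\begin{equation}
X^\dagger\eta_aX=\phi^\dagger\psi_a+\epsilon_{ab}\psi_b^\dagger\tilde\phi\ .
\end{equation}
Each unit vector $w\in\C^2$ defines an oscillator $\eta=w_a\eta_a$, and hence a potential \eqref{hatU}. We ask when all these potentials agree.

The space $E\otimes E$ is the Fock space of $\eta_a^{\rm cm}$ and $e_a=\eta_a^{\rm rel}$ built on $R\otimes R$. Let $\nu=e_a^\dagger e_a$. Since $P$ anticommutes with $e_a^\dagger$, the states of $S^2E$ with $\nu=0,2$ are built on $S^2R$, and those with $\nu=1$ are built on $\Lambda^2R$. Both squares are taken in the graded sense.

For every $w$, the operator $[e,e^\dagger]$ equals $+1$ at $\nu=0$ and $-1$ at $\nu=2$. At $\nu=1$ it is invertible, and it changes sign between $w=(1,0)$ and $w=(0,1)$. So these two choices give the same potential if and only if
\begin{equation}
\Omega\,\big|_{\Lambda^2R}=0\ ,
\label{FI}
\end{equation}
and in that case all $w$ give the same potential.

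Assume \eqref{FI}. Averaging \eqref{U2} over the two choices puts the potential in an $SU(2)$ invariant form:
\begin{equation}
U=-\frac12\kappa^{mn}\Big(\rho_m(1)\big(\phi^\dagger T_n\phi-\tilde\phi^\dagger T_n\tilde\phi\big)+\rho_m(\eta_a^\dagger)\rho_n(\eta_a)\Big)\ .
\label{U4}
\end{equation}
Let $Q_a=\int d^2x\,X^\dagger\eta_ap_+X$. By section 4.1, $(w_aQ_a+\bar w_aQ_a^\dagger)^2=2|w|^2H$ for all $w$, that is,
\begin{equation}
\{Q_a,Q_b^\dagger\}=2\delta_{ab}H\ ,\qquad\{Q_a,Q_b\}=0\ .
\end{equation}
The theory has four dynamical supercharges.

At $t=0$ the boost and special conformal generators are $G_+=\int zX^\dagger X$ and $K=\frac12\int|z|^2X^\dagger X$. Commuting $Q_a$ with $G_+^\dagger$ and $K$ produces the further charges $q_a=\int X^\dagger\eta_aX$ and $S_a=\int zX^\dagger\eta_aX$, so there are twelve supercharges in all. Up to conjugation, the other non-zero anticommutators are
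\begin{gather}
\{q_a,q_b^\dagger\}=\delta_{ab}M\ ,\quad\{Q_a,q_b^\dagger\}=\delta_{ab}P_+\ ,\quad
\{S_a,q_b^\dagger\}=\delta_{ab}G_+\ ,\quad\{S_a,S_b^\dagger\}=2\delta_{ab}K\ ,\nonumber\\
\{Q_a,S_b^\dagger\}=\int d^2x\,X^\dagger\Big(\frac12\delta_{ab}\{p_+,\bar z\}-i[\eta_a,\eta_b^\dagger]\Big)X\ ,
\end{gather}
where $P_+=\int X^\dagger p_+X$. The traceless part of the last line generates the $SU(2)$ that rotates $\psi_a$. An algebra with twelve supercharges was obtained abstractly from the four-dimensional $\mathcal N=2$ superconformal algebra in \cite{SY}.

The simplest solution of \eqref{FI} is $G=U(1)$ with $R=\C^{1|0}$, for which $\Lambda^2R=0$. Here
\begin{equation}
U=-\frac1\kappa\Big(\frac12|\phi|^4-\frac12|\tilde\phi|^4+\big(|\phi|^2-|\tilde\phi|^2\big)\psi_a^*\psi_a
+\phi\tilde\phi\,\psi_1^*\psi_2^*+\phi^*\tilde\phi^*\psi_2\psi_1\Big)\ .
\end{equation}
This is the model in eq.~(3.2) of \cite{NRSY}. To see it, set $m=e=c=1$ there, eliminate the Pauli term by the Gauss law, reverse the sign of $A_\mu$, and identify $(\phi,\psi_1,\psi_2,\tilde\phi)=(\Phi_2,\Psi_1,\Upsilon_2,-i\Phi_1)$. The $SU(2)$ symmetry is hidden in the original form, because the two fermions have opposite Pauli couplings.\footnote{Ref.~\cite{NRSY} observes that a second candidate dynamical supersymmetry, inherited from the relativistic parent, is broken. That candidate has $\delta\Phi_2\propto D_-\Upsilon_2$. The new supercharge has $\delta\Phi_2\propto D_+\Upsilon_2$.}

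\subsection{The upper bound}
We show that there are no other ways to have $\mathcal N_d>2$. Decompose $E=\bigoplus_rR_r\otimes\mathcal F_r$, where the $R_r$ are inequivalent irreducible representations and the $\mathcal F_r$ are graded multiplicity spaces. Call $r$ and $r'$ (possibly equal) \emph{linked} if $\Omega\ne0$ on $R_r\otimes R_{r'}$. If they are not linked, the flux sourced by one does not act on the other, and by \eqref{hatU} they have no contact interaction either. It is therefore enough to treat \emph{connected interacting} theories, in which $\Omega\neq0$ and any two labels are joined by a chain of links.

Suppose that $\mathcal N_d\ge3$, and let $\Gamma_I,\Gamma_I'$ be the matrices of $\cQ_I$. Applying \eqref{cl} to every unit combination of the $\cQ_I$ gives
\begin{equation}
\{\Gamma_I,\Gamma_J\}=\{\Gamma_I',\Gamma_J'\}=2\delta_{IJ}\ ,\qquad\{\Gamma_I,\Gamma_J'\}=2Z_{IJ}\ ,\qquad Z_{IJ}=-Z_{JI}\ .
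\end{equation}
Each $Z_{IJ}$ is an even Hermitian matrix commuting with $G$.

Let $\cK\subset E\otimes E$ be the image of $\Omega$, and let $\cK_\pm$ be its subspaces with $P=\pm1$. Both are non-zero, because the invertible operator $\gamma_1$ exchanges them. All the $\cQ_I$ square to the same Hamiltonian, so \eqref{hatU} gives
\begin{equation}
\gamma_I\gamma_I'-\gamma_J\gamma_J'=0\quad\text{on }\cK_+\qquad\text{(no sums).}
\label{key}
\end{equation}

We first show that $Z_{IJ}$ is a number. The operator $\Gamma_J^{\rm cm}$ preserves $\cK_+$, and
\begin{equation}
\{\Gamma_J^{\rm cm},\gamma_I\}=0\ ,\qquad\{\Gamma_J^{\rm cm},\gamma_I'\}=Z_{JI}^{(1)}-Z_{JI}^{(2)}\ .
\end{equation}
Its commutator with the left side of \eqref{key} is $-\gamma_I(Z_{JI}^{(1)}-Z_{JI}^{(2)})$. Hence $Z_{JI}^{(1)}-Z_{JI}^{(2)}$ annihilates $\cK_+$. This operator is Hermitian and maps $\cK_\pm$ to $\cK_\mp$, so it annihilates all of
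\begin{equation}
\cK=\bigoplus_{r,r'}\Omega(R_r\otimes R_{r'})\otimes\mathcal F_r\otimes\mathcal F_{r'}\ .
\end{equation}
By Schur's lemma $Z_{JI}$ acts only on the multiplicity spaces. For linked $r,r'$ we therefore have $Z_{JI}\otimes1=1\otimes Z_{JI}$ on $\mathcal F_r\otimes\mathcal F_{r'}$. This forces $Z_{JI}$ to be the same scalar on both spaces. By connectedness it is a real scalar on $E$.

Next let $C$ be the real span of all $\Gamma_I$ and $\Gamma_I'$. Half the anticommutator is now a scalar product on $C$, and it is positive definite because the matrices are Hermitian. The $\Gamma_I$ are orthonormal, so $\dim C\ge\mathcal N_d$. The map $\Gamma\mapsto\Gamma^{\rm rel}$ preserves these anticommutators. The commutators of the relative matrices thus give a representation of $so(C)=\Lambda^2C$ on $\cK_+$. It is non-trivial, since $(\gamma_1\gamma_1')^2=-1$.

By \eqref{key}, the kernel of this representation contains every $\Gamma_I\wedge\Gamma_I'-\Gamma_J\wedge\Gamma_J'$. These cannot all vanish, for then three orthonormal vectors would lie in one plane. So $so(C)$ has a non-zero proper ideal. But $so(d)$ is simple for $d=3$ and for $d\ge5$. We conclude that
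\begin{equation}
\dim C=4\ ,\qquad\mathcal N_d\le4\ ,
\end{equation}
and that the kernel consists of the self-dual or of the anti-self-dual bivectors.

Complete $\Gamma_1,\Gamma_1'$ to an orthonormal basis by $\Delta,\Delta'$, ordered so that $\Gamma_1\wedge\Gamma_1'-\Delta\wedge\Delta'$ lies in the kernel. The two oscillators $\eta_1=(\Gamma_1-i\Gamma_1')/2$ and $\eta_2=(\Delta-i\Delta')/2$ then give the same potential. By section 4.2, \eqref{FI} holds, the potential is \eqref{U4}, and $\mathcal N_d=4$.

Finally, $R$ must be irreducible. Suppose that $R=R'\oplus R''$ as a graded representation, with $R'$ irreducible and $R''\neq0$. Then $R'\otimes R''$ embeds in $\Lambda^2R$, so $\Omega$ vanishes on it. If $R''$ contains a representation of $G$ inequivalent to $R'$, the theory is not connected. If it does not, then $\Omega=0$. Both contradict our assumption. In particular $R$ is purely bosonic or purely fermionic. We have proved the following.

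\medskip\noindent
\emph{A connected interacting theory \eqref{gen} has $\mathcal N_d=0$, $2$ or $4$. It has $\mathcal N_d\ge2$ exactly when it is given by \eqref{action}. It has $\mathcal N_d=4$ exactly when it is given by \eqref{action} with $V=R\otimes\C^{1|1}$, where $R$ is irreducible and $\Omega$ vanishes on the ordinary antisymmetric or the ordinary symmetric square of $R$.}

\medskip
For example, the ABJM theory with $N\ge2$ has $\mathcal N_d=2$, because its $E$ contains eight copies of the bifundamental, whereas $\mathcal N_d=4$ requires four.

\subsection{The list of maximal theories}
Condition \eqref{FI} involves $(G,\kappa)$ only through $\Omega$. We may therefore replace the gauge algebra by the span $\mathfrak h\subset u(R)$ of the tensor factors of $\Omega$, on which $\Omega$ defines a non-degenerate invariant metric. This is an ideal in the image of the gauge algebra. Under it $R$ is a multiple of one irreducible representation, so $R$ is irreducible by the argument just given.

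The resulting algebraic problem has been solved \cite{dMFM,FOF,ST}. Faithful irreducible unitary representations for which $\Omega$ vanishes on antisymmetric tensors are called Jordan triple systems. They are the isotropy representations of the irreducible Hermitian symmetric spaces. Those for which $\Omega$ vanishes on symmetric tensors are called anti-Jordan triple systems. They are the representations for which $\bar R\oplus\mathfrak h_\C\oplus R$ is a simple Lie superalgebra $A(m,n)$ or $C(n+1)$. In both cases the metric is the restriction of the invariant form of the larger algebra, with a free overall factor. The theories with four dynamical supercharges are thus the following.
\begin{center}
\begin{tabular}{l|l|l}
doublet $\psi_a$ & $\mathfrak h$ & $R$\\\hline
fermionic & $su(N)\oplus su(N')\oplus u(1)$ & bifundamental\\
 & $u(N)$ & symmetric or antisymmetric tensor\\
 & $so(N)\oplus u(1)$, $N\geq3$ & vector\\
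 & $so(10)\oplus u(1)$ & $\mathbf{16}$\\
 & $e_6\oplus u(1)$ & $\mathbf{27}$\\\hline
bosonic & $su(N)\oplus su(N')\oplus u(1)$, $N\ne N'$ & bifundamental\\
 & $su(N)\oplus su(N)$ & bifundamental\\
 & $usp(2N)\oplus u(1)$ & fundamental
\end{tabular}
\end{center}

The bifundamental cases are easy to check directly. For $U(N)\times U(N')$ with metric $\kappa_0(\Tr\pm\widehat{\Tr})$ we have $\Omega=(P_N\pm P_{N'})/\kappa_0$, where $P_N$ and $P_{N'}$ exchange the two kinds of color index. The ordinary exchange on $R\otimes R$ is $P_NP_{N'}$. So $\Omega$ vanishes on antisymmetric tensors for equal levels, and on symmetric tensors for opposite levels. The second case shows that keeping half of the ABJM matter, $\C^{1|1}\subset\C^{2|2}$, doubles the dynamical supersymmetry.

\section{Discussions}
We have shown that the single superfield action \eqref{action} describes all equal-mass quartic Chern-Simons-Matter theories with dynamical supersymmetry, and that it makes all 14 supercharges of the non-relativistic ABJM theory off-shell symmetries. We have also found that the maximal number of dynamical supercharges is four. The lower half of our list contains the gauge algebras known from relativistic $\mathcal N=6$ theories \cite{ST}. The upper half is possible because non-relativistic theories have no spin-statistics relation, so that the $SU(2)$ doublet may be fermionic.

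Three questions remain open. First, in the theories with $\mathcal N_d=4$, the action \eqref{action} realizes eight of the twelve supercharges off shell for each choice of $w$. We have not found a formulation that does so for all twelve at once.

Second, the classification assumes equal masses and supercharges that are local polynomials. When one mass is the sum of two others, cubic couplings become possible, as in \cite{ABNP}, and the analysis must be extended. Supercharges built from monopole operators at special levels \cite{KOSS} are also outside its scope.

Third, we have not treated the quantum theory. Equation \eqref{hatU} implies $\hat U^2=\Omega^2$, so the contact interaction has the same magnitude as the statistical one in every two-body channel. For scalar matter this is the critical coupling at which Aharonov-Bohm scattering stays scale invariant at one loop \cite{BL,BB}. This suggests that the twelve supercharges survive quantization. If they do, they should constrain the anyon spectrum beyond the chiral states studied in \cite{DTT}.

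\end{document}
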